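# Weak solutions with a quadratic hard-sphere singularity, and the congestion limit for arbitrary pressure laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional compressible Navier–Stokes equations with a pressure $\pi(\rho/\rho^*)$ that blows up at a maximal density $\rho^*(x)$. For $\pi(z)\sim(1-z)^{-\beta}$, global finite-energy weak solutions were known to exist for $\beta>5/2$. We prove existence for $\beta\ge2$, and more generally whenever $\int_0^1\sqrt\pi=\infty$. For every continuous monotone law we construct solutions with an additional contact pressure, which is a measure, and we justify the limit to the free/congested two-phase model. The main step shows that the contact pressure of every such solution vanishes when $\int_0^1\sqrt\pi=\infty$.

## 1. Introduction

### 1.1. Previous results

Consider, with no-slip boundary conditions,

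$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)+\rho^*\nabla\Pi=\operatorname{div}S,
\end{aligned}\tag{1}
$$

where $S=2\mu D(u)+\lambda\operatorname{div}u\,I$. In the singular pressure model, $\Pi=\pi(\rho/\rho^*)$. In the free/congested model, studied by Lions and Masmoudi [LM] for $\rho^*=1$,

$$
0\le\rho\le\rho^*,\quad \Pi\ge0,\quad(\rho^*-\rho)\Pi=0,\quad \operatorname{div}(\rho^*u)=0\ \text{ on }\{\rho=\rho^*\}.\tag{2}
$$

Perrin and Zatorska [PZ] treated $\pi(z)=\varepsilon z^\alpha(1-z)^{-\beta}$ and $p(\rho)=\rho^\gamma$ under the assumptions

$$
\alpha,\beta>3,\qquad \frac1{|\Omega|}\int_\Omega\rho_0<\inf_\Omega\rho^*.\tag{3}
$$

They proved existence of weak solutions for each $\varepsilon>0$, and convergence along a subsequence to a solution of (1)–(2) as $\varepsilon\to0$.

For a constant barrier, the existence theory goes back to [FPRS] and [FZ]. To our knowledge, the best range in three dimensions is $\beta>5/2$, due to Feireisl, Lu and Málek [FLM]. The same range is used for transported barriers in [DMZ] and [PWZ]. It is still the range recorded in 2026 by Chaudhuri and Oschmann [CO], whose computation shows that the critical term of the usual estimate is controlled for $\beta\ge5/2$. The restriction comes from proving equi-integrability of the pressure with a Bogovskii test function built from $\log(1-\rho/\rho^*)$.

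### 1.2. Setting

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain and let $T>0$ be arbitrary. Put $Q_\tau=[0,\tau)\times\Omega$ and $Q=Q_T$, and write $\iint$ for the Lebesgue integral over $Q$. We abbreviate
$$a=\rho^*,\qquad Z=\rho/a,\qquad m=\rho u,\qquad \nu=2\mu+\lambda .$$
As in [PZ], $a\in C^1(\overline\Omega)$ is positive and $\mu,\nu>0$. For $u\in H^1_0$,

$$
\int_\Omega S:\nabla u=\int_\Omega\big(\mu|\operatorname{curl}u|^2+\nu|\operatorname{div}u|^2\big)\ge\min(\mu,\nu)\|\nabla u\|_2^2.\tag{4}
$$

The background pressure $p$ is any Lipschitz function on $[0,\bar a]$ with $p(0)=0$, where $\bar a=\max a$. It need not be monotone.

We extend $a$ to a positive $C^1$ function on $\mathbb R^3$, and the unknowns by zero. We write $v_r=\omega_r*v$ for mollification **in space only**, with a fixed standard kernel $\omega\ge0$.

A *law* is a continuous nondecreasing function $\pi:[0,1)\to[0,\infty)$ with $\pi(0)=0$. We set $\pi(1)=\pi(1-)\in[0,\infty]$. The law $\pi\equiv0$ is allowed. Define

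$$
P(s)=s\int_{\bar a}^s\frac{p(y)}{y^2}\,dy,\qquad H(z)=z\int_{1/2}^z\frac{\pi(y)}{y^2}\,dy,
$$
$$
E_\pi(\rho,m)=\int_\Omega\Big(\frac{|m|^2}{2\rho}+P(\rho)+aH(\rho/a)\Big).
$$

Here $P(0)=H(0)=0$. Where $\rho=0$, the quotient $|m|^2/\rho$ is $0$ if $m=0$ and $\infty$ otherwise. Note that $H\ge-\pi(1/2)$. Data $(\rho_0,m_0)$ are *admissible* for $\pi$ if

$$
0\le\rho_0\le a,\qquad E_\pi(\rho_0,m_0)<\infty,\qquad\int_\Omega\rho_0<\int_\Omega a.\tag{5}
$$

**Definition.** A *constrained solution* for the law $\pi$ is a triple $(\rho,u,\sigma)$ with the following properties.

1. $0\le\rho\le a$, $\rho\in C([0,T];L^1(\Omega))$, $\rho(0)=\rho_0$ and $u\in L^2(0,T;H^1_0(\Omega))$. The continuity equation holds in $\mathcal D'((0,T)\times\mathbb R^3)$.

2. $\pi(Z)\in L^1(Q)$, and $\sigma\ge0$ is a finite Radon measure on $Q$. With $\Pi=\pi(Z)\,dx\,dt+\sigma$ and $F=m\otimes u-S+p(\rho)I$,
$$
\iint(m\cdot\partial_t\varphi+F:\nabla\varphi)+\int_Q\operatorname{div}(a\varphi)\,d\Pi+\int_\Omega m_0\cdot\varphi(0)=0\tag{6}
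$$
for all $\varphi\in C_c^\infty(Q;\mathbb R^3)$.

3. The *contact pressure* $\sigma$ acts only where $Z=1$, in the sense that
$$
\lim_{r\to0}\int_Q(1-Z_r)\,d\sigma=0.\tag{7}
$$

4. For a.e. $\tau\in(0,T)$,
$$
E_\pi(\rho,m)(\tau)+\int_{Q_\tau}S:\nabla u\le E_\pi(\rho_0,m_0).\tag{8}
$$

A *finite-energy weak solution* is a constrained solution with $\sigma=0$. This is the usual notion.

The function $Z_r$ is continuous with values in $[0,1]$, so (7) is meaningful. Also $|\rho_r-aZ_r|\le Cr$ on $Q$. Hence (7) says that $(a-\rho_r)\sigma\to0$ in total variation.

### 1.3. Results

**Theorem 1.** Let $\pi$ be a law with

$$
\int_0^1\sqrt{\pi(z)}\,dz=\infty,\tag{9}
$$

and let $(\rho_0,m_0)$ be admissible.

1. For every $\varepsilon>0$ there is a finite-energy weak solution $(\rho_\varepsilon,u_\varepsilon)$ for the law $\varepsilon\pi$.
2. For every family of such solutions, along a sequence $\varepsilon\to0$,
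$$
\rho_\varepsilon\to\rho\ \text{ in }C([0,T];L^s)\ \ (s<\infty),\qquad u_\varepsilon\rightharpoonup u\ \text{ in }L^2H^1_0,\qquad\Pi_\varepsilon\overset{*}{\rightharpoonup}\Pi\ \text{ in }\mathcal M(Q).\tag{10}
$$
The limit solves (1)–(2) and satisfies the energy inequality. The condition $(\rho^*-\rho)\Pi=0$ holds in the sense of (7).

For a law that does not satisfy (9), both statements hold with constrained solutions in place of weak solutions.

Theorem 1 follows from the next two results.

**Theorem 2 (the contact pressure).**

(a) If (9) holds, every constrained solution has $\sigma=0$.

(b) If $\int_0^1\pi=\infty$, every constrained solution satisfies $Z(t)<1$ a.e. and $\sigma(\{t\}\times\Omega)=0$ for every $t\in[0,T)$. Moreover $m\in C_w([0,T];L^2)$ and $m(0)=m_0$.

(c) If $\int_0^1\pi<\infty$, there are admissible data, with $\rho_0=a$ on a ball, for which every constrained solution has $\sigma(\{0\}\times\Omega)>0$. These data have no finite-energy weak solution.

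**Theorem 3 (existence and stability for all laws).**

(a) For every law and all admissible data there is a constrained solution.

(b) Let laws $\pi_n$ converge to a law $\pi$ locally uniformly on $[0,1)$. Let $(\rho_{0,n},m_{0,n})$ be admissible for $\pi_n$, and $(\rho_0,m_0)$ for $\pi$. Assume
$$
\rho_{0,n}\to\rho_0\ \text{in }L^1,\qquad m_{0,n}\rightharpoonup m_0\ \text{in }L^2,\qquad\limsup_n E_{\pi_n}(\rho_{0,n},m_{0,n})\le E_\pi(\rho_0,m_0).
$$
Then every corresponding sequence of constrained solutions has a subsequence that converges, as in (10), to a constrained solution for $\pi$.

**What is new.**

- For $\pi=z^\alpha(1-z)^{-\beta}$, weak solutions exist for all $\alpha>0$ and $\beta\ge2$. This improves on $\beta>5/2$ even for a constant barrier. The endpoint includes the Percus–Yevick virial law for hard spheres, $z(1+2z+3z^2)(1-z)^{-2}$. No power-law behaviour is required.
- Constrained solutions exist, and the congestion limit holds for them, for every $\beta>0$.
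- For a prescribed barrier $\rho^*(x)$, the mass condition in (3) is replaced by $\int\rho_0<\int\rho^*$. The analogous condition for transported barriers appears in [DMZ]. No pressure bound is possible at equality: if $p=\pi=0$, then $(a,0,c\,dx\,dt)$ is a solution for every $c\ge0$.

We do not decide whether $\sigma$ vanishes for $1\le\beta<2$. In that range, Theorem 2(b) only excludes impulses in time.

The idea behind Theorem 2(a) is as follows. Up to an integrable function, the pressure is the time derivative of a potential $\psi\in L^\infty H^1_{\rm loc}$. Multiplying the pressure by $b(Z)$ produces the term $\psi\,b'(Z)\operatorname{div}u$. The exponent $5/2$ arises because $\psi$ is unbounded. Since the pressure is nonnegative, we can truncate $\psi$ with an error that is small *uniformly in $b$*. After that, only $b'(Z)\in L^2$ is needed.

## 2. Standard tools

**(T1) Renormalization** ([DL]; [NS, Chapter 6]). Let $0\le\rho\in L^\infty L^6$ and $u\in L^2H^1_0$ solve the continuity equation in $(0,T)\times\mathbb R^3$. Then $\rho\in C([0,T];L^s)$ for $s<6$, and mass is conserved. If $b\in C[0,\infty)\cap C^1(0,\infty)$ and $|b'(z)|\le C(1+|\log z|)$, then

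$$
\partial_t\big(ab(Z)\big)+\operatorname{div}\big(ab(Z)u\big)+\big(Zb'(Z)-b(Z)\big)\operatorname{div}(au)=0\tag{11}
$$

in $(0,T)\times\mathbb R^3$. This is the renormalized form of $\partial_tZ+\operatorname{div}(Zu)=-Zu\cdot\nabla\log a$, multiplied by $a$. It also holds with $(a,Z)$ replaced by $(1,\rho)$.

**(T2) The Bogovskii operator** ([FN, Theorem 10.11]). There is a linear operator $\mathcal B$ on functions of mean zero with $\operatorname{div}\mathcal Bg=g$. For $1<s<\infty$ it is bounded from $L^s$ to $W^{1,s}_0$ and from $W^{1,s}_0$ to $W^{2,s}_0$. Moreover $\|\mathcal B\operatorname{div}h\|_s\le C\|h\|_s$ for $h\in C_c^\infty(\Omega;\mathbb R^3)$.

**(T3) The commutator lemma** ([FNP, Section 3]). Let $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$ on $\mathbb R^3$. If $v_n\rightharpoonup v$ in $L^{s_1}$, $w_n\rightharpoonup w$ in $L^{s_2}$ and $1/s=1/s_1+1/s_2<1$, then
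$$v_n\mathcal R_{ij}w_n-w_n\mathcal R_{ij}v_n\rightharpoonup v\mathcal R_{ij}w-w\mathcal R_{ij}v\quad\text{in }L^s.$$

**(T4) The Lions–Feireisl theorem** ([L], [FNP]; see [NS, Chapter 7] for the forced system). Put $\mathcal E(\rho,m)=\int_\Omega\big(|m|^2/(2\rho)+\rho^6/5\big)$. Let $\rho_0\ge0$, $\mathcal E(\rho_0,m_0)<\infty$ and $f\in L^\infty(Q;\mathbb R^3)$. Then there is a pair $(\rho,u)$ as in (T1) that solves
$$\partial_tm+\operatorname{div}(m\otimes u)+\nabla\rho^6=\operatorname{div}S+f$$
in distributions. It attains the data in the sense $\rho\in C_wL^6$, $m\in C_wL^{12/7}$, and it satisfies
$$\mathcal E(\tau)+\int_{Q_\tau}S:\nabla u\le\mathcal E(0)+\int_{Q_\tau}f\cdot u .$$
By weak lower semicontinuity this holds for every $\tau\in[0,T]$. The viscosities enter this theorem only through (4) and $\nu>0$.

**Test functions.** Fix $\chi_j\in C_c^\infty(\Omega;[0,1])$ with $\chi_j=1$ where $\operatorname{dist}(x,\partial\Omega)>1/j$ and $|\nabla\chi_j|\le C/\operatorname{dist}(x,\partial\Omega)$. Identity (6) extends to all $\varphi\in\operatorname{Lip}([0,T];C^1(\overline\Omega))$ that vanish on $\partial\Omega$ and near $t=T$. Indeed, it holds for $\chi_j\varphi$ by mollification, and $\varphi\otimes\nabla\chi_j\to0$ pointwise and boundedly on $Q$.

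## 3. Proof of Theorem 2

In this section $(\rho,u,\sigma)$ is any constrained solution. The first lemma is a local pressure decomposition in the spirit of [LM] and of Wolf [W].

**Lemma 4.** There are $G\in L^1(Q)$ and $\psi\in L^\infty(0,T;H^1_{\rm loc}(\Omega))$ such that, after extension by zero to $t<0$,

$$
\Pi=\partial_t\psi+G\quad\text{in }\mathcal D'((-\infty,T)\times\Omega).\tag{12}
$$

*Proof.* By (8), $m\in L^\infty L^2$, and so $F\in L^2L^{3/2}$. With summation over repeated indices, set
$$
G=-\mathcal R_{ij}(F_{ij}/a)+\partial_i\Delta^{-1}\big(F_{ij}\,\partial_j(1/a)\big)\in L^2(0,T;L^{3/2}(\Omega)).
$$
For $\xi\in C_c^\infty(Q)$ we have $\iint G\Delta\xi=-\iint F:\nabla(a^{-1}\nabla\xi)$. Put $v=(m-m_0)/a\in L^\infty L^2$. Taking $\varphi=a^{-1}\nabla\xi$ in (6) gives

$$
\int_Q\Delta\xi\,d(\Pi-G)=-\iint v\cdot\nabla\partial_t\xi.\tag{13}
$$

Define signed measures on $\Omega$ by $\psi(t)(K)=(\Pi-G)([0,t]\times K)$. They are uniformly bounded in total variation, and (12) holds by Fubini's theorem.

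Every function in $C_c^\infty((0,T)\times\Omega)$ equals $\partial_t\xi$ for some $\xi\in C_c^\infty(Q)$. Hence (13) yields $\Delta\psi(t)=-\operatorname{div}v(t)$ in $\Omega$ for a.e. $t$.

The function $\Delta^{-1}\operatorname{div}v(t)$ is bounded in $H^1(\Omega)$, uniformly in $t$. Therefore $\psi(t)+\Delta^{-1}\operatorname{div}v(t)$ is harmonic in $\Omega$ with uniformly bounded total variation. Interior estimates for harmonic functions finish the proof. ∎

**Lemma 5.** Let $0\le\zeta\in C_c^\infty((-\infty,T)\times\Omega)$. For $M>0$ there are numbers $e(M)$ and functions $W_M\in L^1(Q)$, with $e(M)\to0$ as $M\to\infty$, such that

$$
\int_Q\zeta\,d\sigma\le e(M)+\iint b(Z)\,W_M+2M\iint\frac\zeta a\,|b'(Z)|\,|\operatorname{div}(au)|\tag{14}
$$

for every $b\in C^1([0,1];[0,1])$ with $b(1)=1$. Neither $e(M)$ nor $W_M$ depends on $b$.

*Proof.* Put $B=b(Z)\mathbf 1_\Omega$. By (11),

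$$
\partial_tB=-\operatorname{div}(Bu)+R\ \text{ in }(0,T)\times\Omega,\qquad R=B\operatorname{div}u-\frac{Zb'(Z)}a\operatorname{div}(au)\in L^2(Q).\tag{15}
$$

Extend $B_r$ to $t<0$ by $B_r(0)$. It is continuous and $0\le B_r\le1$. For small $r$, on the support of $\zeta$, we have $\partial_tB_r\in L^2$ and, for $t\ge0$, $1-B_r\le\|b'\|_\infty(1-Z_r)$. So (7) gives

$$
\liminf_{r\to0}\int\zeta B_r\,d\Pi\ge\lim_{r\to0}\int\zeta B_r\,d\sigma=\int\zeta\,d\sigma.\tag{16}
$$

Let $\Theta(y)=\Theta_M(y)=M\arctan(y/M)$. Then $|\Theta(y)|\le\min(|y|,2M)$ and $0<\Theta'\le1$. Denote space-time mollification by a superscript $\delta$. On the support of $\zeta$, for small $\delta$, we have $0\le\Pi^\delta=\partial_t\psi^\delta+G^\delta$. Since $B_r\le1$,

$$
\begin{aligned}
B_r\Pi^\delta&\le\big[B_r\Theta'(\psi^\delta)+1-\Theta'(\psi^\delta)\big]\Pi^\delta\\
&\le B_r\,\partial_t\Theta(\psi^\delta)+\partial_t\big(\psi^\delta-\Theta(\psi^\delta)\big)+|G^\delta|\big(B_r+1-\Theta'(\psi^\delta)\big).
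\end{aligned}
$$

Multiply by $\zeta$, integrate by parts in time, and let $\delta\to0$. We use $\psi^\delta\to\psi$ in $L^2_{\rm loc}$ and $G^\delta\to G$ in $L^1_{\rm loc}$. Since $\psi$ and $G$ vanish for $t<0$, the result is

$$
\int\zeta B_r\,d\Pi\le-\iint\Theta(\psi)\,\partial_t(\zeta B_r)+\iint\zeta|G|B_r+e(M),\tag{17}
$$

where
$$
e(M)=\iint\Big(|\psi-\Theta_M(\psi)|\,|\partial_t\zeta|+\zeta|G|\big(1-\Theta_M'(\psi)\big)\Big).
$$
By dominated convergence, $e(M)\to0$ as $M\to\infty$.

By (15), the first term on the right of (17) equals
$$
-\iint\Theta(\psi)\,(B_r\partial_t\zeta+\zeta R_r)-\iint(Bu)_r\cdot\nabla\big(\zeta\Theta(\psi)\big).
$$
By Lemma 4, $\zeta\Theta(\psi)\in L^\infty H^1$. We may therefore let $r\to0$. Together with (16), this gives (14) with
$$
W_M=2M\big(|\partial_t\zeta|+|u||\nabla\zeta|+\zeta|\operatorname{div}u|\big)+\zeta\big(|u||\nabla\psi|+|G|\big).\qquad∎
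$$

**Proof of Theorem 2(a).** Let $\Phi(z)=\int_0^z\sqrt\pi$. Choose $h\in C^1([0,\infty);[0,1])$ with $h(0)=0$, $h=1$ on $[1,\infty)$ and $|h'|\le2$. Set $b_L=h(\Phi/L)$ on $[0,1)$.

By (9), $b_L=1$ near $z=1$. So $b_L$ extends to a function allowed in Lemma 5. Since $|b_L'|\le2\sqrt\pi/L$, the last term of (14) is at most
$$
\frac{CM}L\,\|\pi(Z)\|_{L^1(Q)}^{1/2}\,\|\operatorname{div}(au)\|_{L^2(Q)} .
$$

Condition (9) forces $\pi(1)=\infty$. As $\pi(Z)\in L^1$, we have $Z<1$ a.e. Thus $b_L(Z)\to0$ a.e. as $L\to\infty$, and $\iint b_L(Z)W_M\to0$ by dominated convergence.

Letting $L\to\infty$ in (14) gives $\int\zeta\,d\sigma\le e(M)$. Letting $M\to\infty$ gives $\int\zeta\,d\sigma=0$. Since $\zeta$ is arbitrary, $\sigma=0$. ∎

**Proof of Theorem 2(b).** Here $H(1)=\infty$. By (8), the time continuity of $Z$ and Fatou's lemma, $\int aH(Z(t))\le C$ for every $t$. Hence $Z(t)<1$ a.e.

The measure-valued function $\psi$ from Lemma 4 is right-continuous and has left limits in total variation. Its jump at $t$ is $\sigma(\{t\}\times\cdot)$. Since $\psi\in L^\infty L^2_{\rm loc}$, this jump is a function $w\ge0$ in $L^1\cap L^2_{\rm loc}$. By (7) and dominated convergence, $\int(1-Z(t))w=0$. So $w=0$.

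For $\varphi\in C_c^\infty(\Omega;\mathbb R^3)$ and a.e. $\tau$, (6) gives

$$
\int_\Omega m(\tau)\cdot\varphi=\int_\Omega m_0\cdot\varphi+\int_{Q_\tau}F:\nabla\varphi+\int_{Q_\tau}\operatorname{div}(a\varphi)\,d\Pi.\tag{18}
$$

The right side is now continuous on $[0,T]$. Since $m\in L^\infty L^2$, the last assertion follows. ∎

**Proof of Theorem 2(c).** Take a ball $K\Subset\Omega$ and $0\le\xi\in C_c^\infty(K)$ with $\xi\not\equiv0$. Let $\rho_0=a$ on $K$, $\rho_0=a/2$ elsewhere, and $m_0=\nabla\xi$. These data are admissible because $H(1)<\infty$.

Suppose $\sigma(\{0\}\times\Omega)=0$. By (18), $\int m(\tau)\cdot\nabla\xi$ has essential limit $\|\nabla\xi\|_2^2>0$ as $\tau\downarrow0$. The continuity equation then gives $\int\xi\,(\rho(t)-a)>0$ for small $t>0$. This contradicts $\rho\le a$. ∎

## 4. Compactness when the pressure is a measure

Extend $p$ to $[0,\infty)$ by
$$p(s)=s^6+p_1(s),\qquad p_1(s)=p(s\wedge\bar a)-(s\wedge\bar a)^6,$$
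where $\wedge$ denotes the minimum. The function $p_1$ is bounded and Lipschitz. Correspondingly $P(s)=s^6/5+P_1(s)$, with $sP_1'-P_1=p_1$ and $|P_1(s)|\le C(1+s)$.

A *state* is a quadruple $(\rho,u,q,\Pi)$, together with an initial momentum $m_0$, such that:

- $(\rho,u)$ is as in (T1), $q\in L^\infty(Q)$, and $\Pi\ge0$ is a finite measure on $Q$;
- (6) holds with $p(\rho)$ replaced by $\rho^6+q$;
- the *size* $\|\rho\|_{L^\infty L^6}+\|\sqrt\rho u\|_{L^\infty L^2}+\|u\|_{L^2H^1}+\|q\|_\infty+\|m_0\|_2$ is finite.

We do not require $\rho\le a$. By Hölder's inequality, the size controls

$$
m\ \text{ in }L^\infty L^{12/7}\cap L^2L^3,\qquad m\otimes u\ \text{ in }L^1L^2\cap L^2L^{4/3}.\tag{19}
$$

Constrained solutions are states with $q=p_1(\rho)$.

### 4.1. The pressure bound

**Lemma 6.** Consider a state of size at most $N$ with $\int\rho\le\vartheta\int a$, where $0<\vartheta<1$. Put $\vartheta_1=(1+2\vartheta)/3$ and $\vartheta_2=(2+\vartheta)/3$. Suppose $\Pi=w\,dx\,dt+\sigma$ with $w,\sigma\ge0$, and that one of the following holds:

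- $w$ is bounded and $\sigma=0$;
- $\rho\le a$ and (7) holds.

Then

$$
\iint\frac{\rho^7}a+\iint a(Z-\vartheta_1)w+(1-\vartheta_1)\int_Q a\,d\sigma\le C(N,\vartheta).\tag{20}
$$

If moreover $w=\pi(Z)$ with $\pi\ge0$ nondecreasing, then

$$
\|\rho\|_{L^7(Q)}^7+\Pi(Q)\le C(N,\vartheta)\big(1+\pi(\vartheta_2)\big).\tag{21}
$$

*Proof.* Take $\chi=\chi_j$ with $j$ so large that $\vartheta\int a\le\vartheta_1\int\chi a$. Take a nonincreasing $\eta\in C_c^\infty([0,T);[0,1])$. Set
$$
c(t)=\frac{\int\chi\rho_r(t)}{\int\chi a}\in[0,\vartheta_1],\qquad g=\chi(\rho_r-ca),\qquad\varphi=\frac\eta a\,\mathcal Bg.
$$
The function $g$ has mean zero and is Lipschitz in time with values in $W^{1,6}_0$. So $\varphi$ is an allowed test function. By (T2), $\mathcal Bg$ is bounded by $C(N)$ in $L^\infty W^{1,6}\subset L^\infty(Q)$. Furthermore,
$$
\partial_tg=-\operatorname{div}(\chi m_r)+\big(m_r\cdot\nabla\chi-c'\chi a\big),\qquad c'=\frac{\int m_r\cdot\nabla\chi}{\int\chi a}.
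$$
Hardy's inequality gives $\|m\cdot\nabla\chi\|_{L^2L^{3/2}}\le C\|\rho\|_{L^\infty L^6}\|u\|_{L^2H^1}$, uniformly in $j$. Hence (T2) yields
$$\limsup_{r\to0}\|\partial_t\mathcal Bg\|_{L^2L^{3/2}}\le C(N,\vartheta).$$

Insert $\varphi$ in (6). We have $\operatorname{div}(a\varphi)=\eta g$ and $|\operatorname{div}\varphi-\eta\chi\rho_r/a|\le C(N)$. By (19) and $\int|\eta'|\le1$, all the remaining terms are bounded. Thus
$$
\limsup_{r\to0}\Big[\iint\eta\chi\,\frac{\rho^6\rho_r}a+\int_Q\eta\chi(\rho_r-\vartheta_1a)\,d\Pi\Big]\le C(N,\vartheta).
$$
Let $r\to0$, and then $\eta\chi\to1$. Use Fatou's lemma for the first term and (7) for the contribution of $\sigma$. This proves (20).

Estimate (21) follows from $(z-\vartheta_1)\pi(z)\ge(\vartheta_2-\vartheta_1)\pi(z)-\pi(\vartheta_2)$. ∎

### 4.2. The effective viscous flux

For the rest of this section, let $(\rho_n,u_n,q_n,\Pi_n)$ be states of bounded size such that

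$$
\|\rho_n\|_{L^7(Q)}+\Pi_n(Q)\le C,\qquad\rho_n(0)\to\rho_0\ \text{in }L^1,\qquad m_{0,n}\rightharpoonup m_0\ \text{in }L^2.\tag{22}
$$

We pass to subsequences freely and denote weak limits of nonlinear expressions by bars. We may assume
$$
\rho_n\to\rho\ \text{in }C_w([0,T];L^6),\qquad u_n\rightharpoonup u,\qquad q_n\overset*\rightharpoonup q,\qquad\Pi_n\overset*\rightharpoonup\Pi .
$$
Since $L^6(\Omega)$ embeds compactly in $H^{-1}$, we get $m_n\rightharpoonup m=\rho u$.

By (18), which holds for states, the functions $t\mapsto\int m_n(t)\cdot\varphi$ are bounded in $BV(0,T)$ for each $\varphi\in C_c^\infty(\Omega;\mathbb R^3)$. Helly's theorem and a diagonal argument give

$$
m_n(t)\rightharpoonup m(t)\ \text{ in }L^{12/7}\quad\text{for a.e. }t.\tag{23}
$$

By compact embedding and dominated convergence, $m_n\to m$ in $L^2H^{-1}$. Therefore

$$
m_n\otimes u_n\rightharpoonup m\otimes u\quad\text{in }L^2L^{4/3}.\tag{24}
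$$

So the limit satisfies the continuity equation, and it satisfies (6) with $p(\rho)$ replaced by $\overline{\rho^6}+q$.

The next lemma is Lions' effective flux identity [L] in this setting.

**Lemma 7.** For $\phi\in C_c^\infty(Q)$, the limits
$$
\Lambda_n(\phi)=\lim_{r\to0}\int a\phi\,(\rho_n)_r\,d\Pi_n,\qquad\Lambda(\phi)=\lim_{r\to0}\int a\phi\,\rho_r\,d\Pi
$$
exist, and

$$
\Lambda_n(\phi)+\iint\phi\rho_n(\rho_n^6+q_n-\nu\operatorname{div}u_n)\longrightarrow\Lambda(\phi)+\iint\phi\rho\,(\overline{\rho^6}+q-\nu\operatorname{div}u).\tag{25}
$$

*Proof.* We first treat the limit, and write $\mathsf p=\overline{\rho^6}+q\in L^{7/6}(Q)$. Let $A=\nabla\Delta^{-1}\rho$. Then $\operatorname{div}A=\rho$, $\operatorname{curl}A=0$ and $\partial_tA_i=-\mathcal R_{ij}m_j$. Also $A_r\to A$ uniformly on $\overline Q$.

Test (6) with $\varphi=\phi A_r$, and use
$$\int S:\nabla\varphi=\int(\mu\operatorname{curl}u\cdot\operatorname{curl}\varphi+\nu\operatorname{div}u\operatorname{div}\varphi).$$
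By (19) and $\rho\in L^7$, every term other than $\int a\phi\rho_r\,d\Pi$ converges as $r\to0$. Hence $\Lambda(\phi)$ exists. Using the symmetry of $\mathcal R_{ij}$, we obtain

$$
\begin{aligned}
\Lambda(\phi)+\iint\phi\rho(\mathsf p-\nu\operatorname{div}u)={}&\iint u_j\big(\rho\,\mathcal R_{ij}[\phi m_i]-\phi m_i\,\mathcal R_{ij}\rho\big)-\iint Y\cdot A\\
&-\int_Q\nabla(a\phi)\cdot A\,d\Pi-\int_\Omega\phi(0)\,m_0\cdot A(0),
\end{aligned}
$$

where
$$Y=m\,\partial_t\phi+(u\cdot\nabla\phi)\,m+(\mathsf p-\nu\operatorname{div}u)\nabla\phi-\mu\operatorname{curl}u\times\nabla\phi .$$
The same identity holds for each $n$, with $\mathsf p_n=\rho_n^6+q_n$. It remains to show that the right sides converge.

The operator $\nabla\Delta^{-1}:L^6(\Omega)\to C(\overline\Omega)$ is compact, so $A_n\to A$ in $C(\overline Q)$. Also $Y_n\rightharpoonup Y$ in $L^{7/6}(Q)$. This handles the last three terms.

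By (23) and (T3), the commutators converge weakly in $L^{4/3}$ for a.e. $t$. They are bounded in $L^\infty L^{4/3}$, and $L^{4/3}(\Omega)$ embeds compactly in $H^{-1}$. So they converge strongly in $L^2H^{-1}$, which handles the first term. ∎

### 4.3. A criterion for strong convergence

Let $V$ be the weak limit of $(\rho_n-\rho)^2$ in $L^3(Q)$. The Gronwall argument below follows Feireisl's treatment of non-monotone pressures [F].

**Lemma 8.** Suppose there is $L\ge0$ such that, for all $\tau\le T$ and all $\phi\in C_c^\infty(Q_\tau;[0,1])$,

$$
\liminf_n\Big[\Lambda_n(\phi)+\iint\phi\rho_nq_n\Big]\ge\Lambda(\phi)+\iint\phi\rho q-L\int_{Q_\tau}V.\tag{26}
$$

Then $\rho_n\to\rho$ in $L^s(Q)$ for all $s<7$.

*Proof.* Put $D=\overline{\rho\log\rho}-\rho\log\rho$. By (T1) and (22),

$$
\int_\Omega D(\tau)=\int_{Q_\tau}\big(\rho\operatorname{div}u-\overline{\rho\operatorname{div}u}\big)\quad\text{for a.e. }\tau.\tag{27}
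$$

For $y>0$ and $s\ge0$,
$$s\log s-y\log y-(1+\log y)(s-y)\ge(\sqrt s-\sqrt y)^2 .$$
On $\{\rho=0\}$ we have $\rho_n\to0$ in $L^1$. Hence $D$ dominates the weak limit of $(\sqrt{\rho_n}-\sqrt\rho)^2$.

Distinguishing whether or not $\max(s,y)^5\ge L$, we also have
$$
(s-y)(s^6-y^6)\ge L(s-y)^2-C_L(\sqrt s-\sqrt y)^2,\qquad C_L=4L^{6/5}.
$$
Therefore
$$
\liminf_n\iint\phi\big(\rho_n^7-\rho\,\overline{\rho^6}\big)=\liminf_n\iint\phi(\rho_n-\rho)(\rho_n^6-\rho^6)\ge\iint\phi\,(LV-C_LD).
$$
Combining this with (25) and (26) gives
$$
\nu\iint\phi\big(\rho\operatorname{div}u-\overline{\rho\operatorname{div}u}\big)\le L\int_{Q_\tau}(1-\phi)V+C_L\iint\phi D.
$$
Let $\phi\to\mathbf 1_{Q_\tau}$ and use (27). Then $\nu\int_\Omega D(\tau)\le C_L\int_{Q_\tau}D$, so $D=0$ by Gronwall's lemma. Thus $\sqrt{\rho_n}\to\sqrt\rho$ in $L^2(Q)$, and the $L^7$ bound gives the claim. ∎

## 5. Proof of Theorem 3(b)

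By (8) and (4), the solutions are states of bounded size, with $q_n=p_1(\rho_n)$. For large $n$ their masses are at most $\vartheta\int a$ with a fixed $\vartheta<1$. So (21) gives (22), and we take limits as in §4.2. The limit satisfies $0\le Z\le1$. By (7),

$$
\Lambda_n(\phi)=\iint\phi a^2Z_n\pi_n(Z_n)+\int\phi a^2\,d\sigma_n,\qquad\Lambda(\phi)=\lim_{r\to0}\int\phi a^2Z_r\,d\Pi.\tag{28}
$$

Below, $0\le\phi\in C_c^\infty(Q)$.

**Step 1: strong convergence of the density.** We use Minty's monotonicity argument. Fix $\theta\in(0,1)$ and $r>0$. The function $z=\theta Z_r$ is continuous with values in $[0,\theta]$. From $(Z_n-z)(\pi_n(Z_n)-\pi_n(z))\ge0$ and $z\le1$ we get
$$
\Lambda_n(\phi)\ge\int\phi a^2z\,d\Pi_n+\iint\phi a^2(Z_n-z)\pi_n(z).
$$
Let $n\to\infty$, and then $r\to0$. This gives
$$
\liminf_n\Lambda_n(\phi)\ge\theta\Lambda(\phi)+(1-\theta)\iint\phi a^2Z\pi(\theta Z)\ge\theta\Lambda(\phi).
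$$
Letting $\theta\to1$, we obtain $\liminf\Lambda_n(\phi)\ge\Lambda(\phi)$. Next,
$$
\iint\phi(\rho_nq_n-\rho q)=\iint\phi(\rho_n-\rho)\big(p_1(\rho_n)-p_1(\rho)\big)+o(1).
$$
So (26) holds with $L=\operatorname{Lip}(p_1)$. By Lemma 8, $\rho_n\to\rho$ in $L^s(Q)$ for $s<7$, and a.e. along a subsequence.

In particular $\overline{\rho^6}+q=p(\rho)$, so (6) holds. Returning to (25) and applying Fatou's lemma to $\rho_n^7$, we find

$$
\limsup_n\Lambda_n(\phi)\le\Lambda(\phi).\tag{29}
$$

**Step 2: identification of the pressure.** For every $\theta<1$,
$$\pi_n(Z_n)\ge\pi_n(Z_n\wedge\theta)\to\pi(Z\wedge\theta)\quad\text{a.e. and boundedly.}$$
Letting $\theta\to1$, we see that $\pi(Z)\in L^1(Q)$ and that $\sigma:=\Pi-\pi(Z)\,dx\,dt$ is nonnegative.

To prove (7), use the inequality
$$
(1-Z_n)\pi_n(Z_n)\le(1-Z_n)_+\,\pi_n(Z_n\wedge\theta)+(1-\theta)\pi_n(Z_n).
$$
Together with (28) and (29), it gives
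$$
\begin{aligned}
\lim_{r\to0}\int\phi a^2(1-Z_r)\,d\Pi&\le\liminf_n\Big[\int\phi a^2\,d\Pi_n-\Lambda_n(\phi)\Big]\\
&=\liminf_n\iint\phi a^2(1-Z_n)\pi_n(Z_n)\\
&\le\iint\phi a^2(1-Z)\pi(Z)+C(1-\theta).
\end{aligned}
$$
Let $\theta\to1$. By dominated convergence, $\iint\phi a^2(1-Z_r)\pi(Z)\to\iint\phi a^2(1-Z)\pi(Z)$. Subtracting, we get $\int\phi a^2(1-Z_r)\,d\sigma\to0$. Since $\sigma$ is finite and $0\le1-Z_r\le1$, (7) follows.

**Step 3: the energy inequality.** The kinetic energy densities converge weakly by (24), and $P(\rho_n)\to P(\rho)$ in $L^1(Q)$. The dissipation is weakly lower semicontinuous by (4).

The potentials $H_n$ are uniformly bounded below and nondecreasing for $z\ge1/2$. They converge to $H$ locally uniformly on $[0,1)$. Hence $\liminf H_n(Z_n)\ge H(Z)$ a.e. Multiply the $n$-th inequality (8) by a nonnegative test function of $\tau$, integrate, and pass to the limit. This gives (8) for the limit.

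By (T1), $\rho$ is continuous in time with $\rho(0)=\rho_0$. So the limit is a constrained solution.

**Step 4: convergence uniformly in time.** The densities are bounded, so (T1) gives
$$\|\rho_n(\tau)\|_2^2=\|\rho_{0,n}\|_2^2-\int_{Q_\tau}\rho_n^2\operatorname{div}u_n,$$
and likewise for $\rho$. These functions of $\tau$ are equicontinuous and, by Step 1, converge to $\|\rho(\tau)\|_2^2$. So they converge uniformly.

Also $\rho_n\to\rho$ in $C_wL^2$, and $\{\rho(\tau):0\le\tau\le T\}$ is compact in $L^2$. Expanding the square shows that $\rho_n\to\rho$ in $C([0,T];L^2)$. By boundedness, the same holds in $C([0,T];L^s)$ for every $s<\infty$. ∎

## 6. Proof of Theorem 3(a)

We first solve the problem for a bounded pressure, with no constraint on the density.

**Lemma 9.** Let $\hat\pi:[0,\infty)\to[0,\infty)$ be bounded, Lipschitz and nondecreasing, with $\hat\pi(0)=0$. For admissible data there is a state with these data, with $q=p_1(\rho)$ and $\Pi=\hat\pi(Z)\,dx\,dt$, that satisfies (8) with $E_{\hat\pi}$.

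*Proof.* Define a delayed mollification by
$$J_nv(t)=\omega_{1/n}*v(t-T/n)\ \text{ for }t>T/n,\qquad J_nv(t)=0\ \text{ otherwise}.$$
It is a contraction on $L^2(Q_\tau)$ for each $\tau$, and $J_nv\to v$ in $L^2(Q)$.

Apply (T4) successively on the intervals $[kT/n,(k+1)T/n]$, with the force
$$
f_n=-\nabla q_n-a\nabla w_n,\qquad q_n=J_np_1(\rho_n),\qquad w_n=J_n\hat\pi(Z_n).
$$
On each interval, $f_n$ is bounded and is determined by the solution on the preceding interval. Concatenating, we obtain states $(\rho_n,u_n,q_n,w_n\,dx\,dt)$ with

$$
\mathcal E_n(\tau)+\int_{Q_\tau}S_n:\nabla u_n\le\mathcal E(0)+\int_{Q_\tau}\big(q_n\operatorname{div}u_n+w_n\operatorname{div}(au_n)\big).\tag{30}
$$

The functions $q_n$ and $w_n$ are uniformly bounded. So the sizes are bounded, and (20) gives (22). Take limits as in §4.2, and let $w$ be the weak limit of $w_n$.

We check (26). Put
$$k_n=q_n+aw_n,\qquad k=q+aw,\qquad\tilde k_n=J_np_1(\rho)+aJ_n\hat\pi(Z).$$
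Then $\tilde k_n$ converges strongly in $L^2(Q)$. Also $\|k_n-\tilde k_n\|_{L^2(Q_\tau)}\le L\|\rho_n-\rho\|_{L^2(Q_\tau)}$, with $L$ independent of $n$ and $\tau$. For $\phi$ as in Lemma 8,
$$
\iint\phi(\rho_nk_n-\rho k)=\iint\phi(\rho_n-\rho)(k_n-\tilde k_n)+o(1)\ge-L\int_{Q_\tau}V+o(1).
$$
This is (26), because here $\Lambda_n(\phi)=\iint a\phi\rho_nw_n$ and $\Lambda(\phi)=\iint a\phi\rho w$.

By Lemma 8, $\rho_n\to\rho$ in $L^s(Q)$ for $s<7$. It follows that $q_n\to p_1(\rho)$ and $w_n\to\hat\pi(Z)$ in $L^2(Q)$. So the limit solves the required equations, and (30) passes to the limit for a.e. $\tau$.

Let $\hat H$ be the potential of $\hat\pi$. By (T1), applied with $b=P_1$ and with $b=\hat H$,
$$
\int_{Q_\tau}\big(p_1(\rho)\operatorname{div}u+\hat\pi(Z)\operatorname{div}(au)\big)=-\Big[\int_\Omega\big(P_1(\rho)+a\hat H(Z)\big)\Big]_0^\tau .
$$
Inserting this in the limit of (30) gives (8). ∎

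Now let $\pi$ be any law. For $z\ge0$ define
$$
\pi_n(z)=\inf_{0\le y<1}\big\{\pi(y)+n\big((z\wedge2)-y\big)_+\big\}.
$$
Each $\pi_n$ satisfies the hypotheses of Lemma 9. For $z<1$ and $\delta>0$,
$$\min\big\{\pi((z-\delta)_+),\,n\delta\big\}\le\pi_n(z)\le\pi(z).$$
So $\pi_n\to\pi$ locally uniformly on $[0,1)$. By dominated convergence, $E_{\pi_n}(\rho_0,m_0)\to E_\pi(\rho_0,m_0)$. Moreover,

$$
\pi_n(z)\ge n\min\{(z-1)_+,1\}.\tag{31}
$$

Let $(\rho_n,u_n)$ be given by Lemma 9 with $\hat\pi=\pi_n$. The sizes are bounded by (8), and (21) gives (22). By (31), $(Z_n-1)_+\to0$ in measure, and hence in $L^1(Q)$. The weak limit therefore satisfies $0\le Z\le1$.

Formula (28) holds with $\sigma_n=0$. Steps 1–3 of Section 5 use the bound $Z\le1$ only for the limit, not for $Z_n$. They apply without change and show that the limit is a constrained solution for $\pi$. ∎

## 7. Proof of Theorem 1

Theorem 3(a) gives a constrained solution for each law $\varepsilon\pi$. Under (9), it is a finite-energy weak solution by Theorem 2(a).

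As $\varepsilon\to0$, we have $\varepsilon\pi\to0$ locally uniformly and $E_{\varepsilon\pi}(\rho_0,m_0)\to E_0(\rho_0,m_0)$. Theorem 3(b) gives (10), and the limit is a constrained solution for the law $0$. Thus $\Pi=\sigma$ satisfies (7).

For the divergence condition we argue as in [LM] and [PZ]. Take $b(z)=z^k/k$ on $[0,1]$ in (11) and let $k\to\infty$. The first two terms tend to zero in distributions, and the third tends to $\mathbf 1_{\{Z=1\}}\operatorname{div}(au)$. Hence $\operatorname{div}(\rho^*u)=0$ a.e. on $\{\rho=\rho^*\}$. ∎

**Remark.** In [LM] and [PZ], the product $\rho\Pi$ is defined by duality, using $\partial_t\rho\in L^\infty H^{-1}$. By Lemma 4, for $\phi\in C_c^\infty((0,T)\times\Omega)$ this product is
$$\langle\rho\Pi,\phi\rangle=-\langle\partial_t(\rho\phi),\psi\rangle+\iint G\rho\phi=\lim_{r\to0}\int\phi\rho_r\,d\Pi .$$
So (7) implies $(\rho^*-\rho)\Pi=0$ in their sense as well.
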